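\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\mutot}{\mu^{\mathrm{tot}}}

\begin{document}

\title{Semicontinuity and $\mu^*$-Zariski pairs of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_0=0$ and $f_1=0$ be a Zariski pair of curves of degree $d$ in $\mathbb{P}^2$, and let $\ell$ be a linear form vanishing at none of their singular points. We give a short proof that, for every $m\geq 1$, the functions $f_0+\ell^{d+m}$ and $f_1+\ell^{d+m}$ form a \emph{$\mu^*$-Zariski pair of surfaces}: their monodromy zeta-functions and their $\mu^*$-sequences agree, and yet no $\mu^*$-constant path joins them. Eyral and Oka proved this for curves with Newton non-degenerate singularities, a hypothesis which is not needed here. The proof writes the Milnor number of a surface with reduced tangent cone as $(d-1)^3$ plus two upper semicontinuous terms, one of which is the total Milnor number of the projective tangent cone.
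\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f_0(x,y,z)$ and $f_1(x,y,z)$ be reduced forms of degree $d$ whose zero sets $C_0,C_1\subseteq\mathbb{P}^2$ are a \emph{Zariski pair} in the sense of \cite{Artal}. Thus some homeomorphism between regular neighbourhoods of the two curves carries $C_0$ onto $C_1$, but no homeomorphism of $\mathbb{P}^2$ does. Choose an integer $m\geq 1$ and a linear form $\ell$ which is non-zero at all singular points of both curves, and put
\begin{equation*}
g_0:=f_0+\ell^{d+m}\quad\mbox{and}\quad g_1:=f_1+\ell^{d+m}.
\end{equation*}
The main theorem of Eyral and Oka \cite[Theorem 5.1]{EO} says that $(g_0,g_1)$ is a \emph{$\mu^*$-Zariski pair of surfaces}. This means that the two germs have isolated singularities with equal monodromy zeta-functions and equal $\mu^*$-sequences, and that they cannot be joined inside the $\mu^*$-constant stratum. In \cite{EO}, the form $\ell$ is a coordinate, $f_0$ and $f_1$ are convenient, and the singularities of the curves lie off the coordinate lines and are Newton non-degenerate. Our purpose is to give a simpler proof, which needs none of these restrictions (see Theorem~\ref{main}).

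The central point is that the total Milnor number $\mutot(C)$ of the projective tangent cone $C$ cannot change along a $\mu^*$-constant path. In \cite{EO} this is a consequence of monodromy theory. A study of the $\mu^*$-constant stratum first makes the path piecewise complex-analytic. Teissier's equisingularity theorem for surfaces then shows that the zeta-function is constant, and $\mutot(C)$ is extracted from one of its factors by means of an embedded resolution. The recent variants \cite{EIO,EIOT}, which treat other classes of surfaces, also assume Newton non-degeneracy and use piecewise complex-analytic paths, and \cite{EIOT} again finds $\mutot(C)$ in the zeta-function.

Our main tool is instead the identity
\begin{equation}\label{intro-formula}
\mu_{\mathbf{0}}(g)=(d-1)^3+\mutot(C)+\tilde\mu(g),
\end{equation}
valid for any isolated singularity $g$ whose initial form is reduced of degree $d$ (see Theorem~\ref{formula}). Here $\tilde\mu(g)$ is the sum of the Milnor numbers of the surface obtained by blowing up the origin once. The last two terms are upper semicontinuous. Hence, if $\mu_{\mathbf{0}}(g)$ is constant along a continuous path of such germs, then both of them are constant (see Theorem~\ref{paths}). This step requires no monodromy, no resolution, no equisingularity theory of surfaces and no information on the structure of the stratum. The same identity gives the Milnor numbers of $g_0$ and $g_1$, so toric modifications are not needed either. Like \cite{EO}, we conclude with the classical theorems on $\mu$-constant families of plane curves.

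The ingredients have precedents. The identity \eqref{intro-formula} is a case of Melle-Hern\'andez's additive formula \cite{Melle}. We prove it directly, by differentiating along a polar curve in the manner of L\^e and Teissier (cf.\ \cite{Teissier}). Bodin and Tib\u{a}r \cite{BT} used a constant sum of semicontinuous terms, followed by the non-splitting theorem, to study singularities at infinity. The comparison of deformations of a surface with equisingular deformations of its tangent cone goes back to Luengo's work on superisolated singularities \cite{Luengo}. Finally, the equality of the zeta-functions of $g_0$ and $g_1$ follows from known formulas \cite{Siersma,GLM}; we include a short argument based on \cite{GLM}. What we add is the use of \eqref{intro-formula} along the path, in place of the monodromy argument.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
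\section{Milnor numbers, plane curves and zeta-functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes the notation and states the classical results that we use. The subscripts $x,y,z,u,v$ denote partial derivatives.

\subsection{Milnor numbers}
For a function $h$ holomorphic near a point $\mathbf{p}$, let $\mu_{\mathbf{p}}(h)$ be the codimension of its Jacobian ideal $J(h)$ in the local ring $\mathcal{O}_{\mathbf{p}}$. We do not require $h(\mathbf{p})=0$, and $\mu_{\mathbf{p}}(h)=0$ if $\mathbf{p}$ is not critical. For a reduced curve $C\subseteq\mathbb{P}^2$, let $\mutot(C)$ be the sum of the Milnor numbers of its singular points. We need two basic properties of intersection numbers.

The first is conservation of number (see \cite[Appendix B]{Milnor}). Let $h$ be a polynomial with $\mu_{\mathbf{p}}(h)<\infty$, and let $B$ be a small ball centred at $\mathbf{p}$. Among polynomials of a given bounded degree, every $h'$ close enough to $h$ satisfies
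\begin{equation}\label{conservation}
\sum_{\mathbf{q}\in B}\mu_{\mathbf{q}}(h')=\mu_{\mathbf{p}}(h).
\end{equation}

The second is the computation by branches (see \cite[\S\S 1.2, 7.1 and A.2]{Fulton}). If $a=b=0$ defines a curve germ at $\mathbf{p}\in\mathbb{C}^3$, then for every $c\in\mathcal{O}_{\mathbf{p}}$ we have, in $\mathbb{N}\cup\{\infty\}$,
\begin{equation}\label{branches}
\dim\mathcal{O}_{\mathbf{p}}/(a,b,c)=\sum_\gamma n_\gamma\ord_\gamma c.
\end{equation}
Here $\gamma$ runs over the branches of the curve, $n_\gamma\geq 1$ is the multiplicity of the scheme $a=b=0$ at a general point of $\gamma$, and $\ord_\gamma$ is the order of vanishing on the normalization of $\gamma$.

\subsection{Families of plane curves}
Let $f(x,y,z)$ be a form of degree $d\geq 2$. Write $C$ for its zero set in $\mathbb{P}^2$, and put $F(u,v):=f(u,v,1)$.

\begin{definition}
The form $f$ is \emph{transversal} if the line $z=0$ meets $C$ in exactly $d$ distinct points. By Euler's identity, this amounts to saying that $f_x$ and $f_y$ have no common zero on that line.
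\end{definition}

Transversal forms are reduced, and they make up a Zariski open set $U$ in the space of forms of degree $d$. Any reduced form becomes transversal after a linear change of coordinates. For $f\in U$, the set $\{f_x=f_y=0\}\subseteq\mathbb{P}^2$ misses a line, so it is finite, and B\'ezout's theorem gives
\begin{equation}\label{bezout}
\sum_{\mathbf{p}\in\mathbb{C}^2}\mu_{\mathbf{p}}(F)=(d-1)^2.
\end{equation}
In this case $\Sing(C)$ is the set of critical points of $F$ at which $F$ vanishes.

The following local theorem is classical.

\begin{theorem}\label{classical}
Let $H(u,v,t)$ be holomorphic near the origin, and suppose that the curve $H(\cdot,\cdot,0)=0$ has an isolated singularity at $\mathbf{0}$, with Milnor number $\mu$. Let $B$ be a small ball centred at $\mathbf{0}$. Assume that, for all small $t$, the Milnor numbers of the singular points of the curve $H(\cdot,\cdot,t)=0$ in $B$ add up to $\mu$. Then, for small $t$, this curve has only one singular point $\mathbf{p}(t)$ in $B$, the map $t\mapsto\mathbf{p}(t)$ is holomorphic, and the smooth part of $\{H=0\}$ is Whitney regular along its graph.
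\end{theorem}

The uniqueness of $\mathbf{p}(t)$ is the non-splitting theorem of Lazzeri \cite{Lazzeri} and L\^e \cite[Th\'eor\`eme B]{Le73}. The graph is the analytic set $\{H=H_u=H_v=0\}$, so $\mathbf{p}(t)$ is holomorphic. The last assertion is the theorem that a $\mu$-constant family of plane curve germs is Whitney equisingular (see \cite{Le71,Teissier}).

The global consequence below is also well known. We include a proof, since our paths are only continuous.

\begin{proposition}\label{curves}
Let $\{f_s\}_{0\leq s\leq 1}$ be a continuous path of reduced forms of degree $d\geq 2$, with zero sets $C_s$. If $\mutot(C_s)$ is constant, then so is the homeomorphism type of $(\mathbb{P}^2,C_s)$.
\end{proposition}

\begin{proof}
The question is local in $s$, so we may suppose that the path lies in $U$. The subscheme of $\mathbb{P}^2\times U$ given by $f_x=f_y=f^{(d-1)^2}=0$ is proper over $U$ with finite fibres, hence finite over $U$. Its fibre over $f$ has length $\mutot(C)$. Indeed, in the algebra $\mathcal{O}_{\mathbf{p}}/J(F)$, whose dimension is at most $(d-1)^2$, the element $F^{(d-1)^2}$ is zero if $F(\mathbf{p})=0$ and a unit otherwise. Therefore $\mutot$ is Zariski upper semicontinuous on $U$, and the level set $S$ containing our path is a quasi-projective variety.

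The irreducible components of $S$ are closed and finite in number, so it is enough to show that the homeomorphism type is constant on each of them. Two points of an irreducible variety lie on an irreducible curve \cite[\S 6]{Mumford}. After normalizing this curve, we are left with a holomorphic family $\{C_t\}$ over a connected Riemann surface, with $\mutot(C_t)$ constant.

Fix $t_0$ and take small balls around the singular points of $C_{t_0}$. For $t$ in a small disc $D$ about $t_0$, these balls contain $\Sing(C_t)$. By \eqref{conservation}, no ball contributes more to $\mutot(C_t)$ than to $\mutot(C_{t_0})$. Each contribution is thus constant, and Theorem~\ref{classical} applies in each ball. Consequently, the singular points of the curves $C_t$, their smooth points and their complements form a Whitney stratification of $\mathbb{P}^2\times D$ whose strata are submersive over $D$. By Thom's first isotopy lemma (see \cite[Chapter 1, \S 3]{Dimca1}), the family of pairs $(\mathbb{P}^2,C_t)$ is topologically trivial near $t_0$.
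\end{proof}

\subsection{Zeta-functions}\label{sect-zeta}
For a non-zero holomorphic germ $h$ vanishing at $\mathbf{p}$, put
\begin{equation*}
\zeta_{h,\mathbf{p}}(t):=\prod_{i\geq 0}\det(\mathrm{Id}-t\,T_i)^{(-1)^{i+1}},
\end{equation*}
where $T_i$ is the monodromy on the $i$th rational homology group of the Milnor fibre. The next three facts serve only to compare the zeta-functions of $g_0$ and $g_1$.
\begin{enumerate}
\item[(Z1)]
Let $\pi$ be the blowing-up of the origin of $\mathbb{C}^3$, and let $g$ be a non-zero germ vanishing there. Suppose that $\pi^{-1}(\mathbf{0})=\mathbb{P}^2$ is partitioned into finitely many locally closed algebraic sets $\Xi$, and that $\zeta_{g\circ\pi,\mathbf{p}}$ has a constant value $\zeta_\Xi$ for $\mathbf{p}\in\Xi$. Then $\zeta_{g,\mathbf{0}}=\prod_\Xi\zeta_\Xi^{\chi(\Xi)}$. This is A'Campo's formula in the form given in \cite{GLM}.
\item[(Z2)]
If $h'=h\circ\phi$ for a germ of homeomorphism $\phi$, then the holomorphic germs $h$ and $h'$ have the same zeta-function. Indeed, the cohomology of the Milnor fibre with its monodromy is a stalk of the complex of nearby cycles, whose definition involves only the underlying continuous map (see \cite[\S 4.2]{Dimca2}).
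\item[(Z3)]
If two reduced germs $h,h'$ in two variables define curves with the same embedded topological type (equivalently, with the same Puiseux pairs and intersection numbers of branches), then $h'=h\circ\phi$ for some germ of homeomorphism $\phi$ (see \cite{Parusinski}).
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A blow-up formula for the Milnor number}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now establish \eqref{intro-formula}. Let $g(x,y,z)$ be a polynomial of order $d\geq 2$ at the origin whose initial form $f$ is transversal, and let $C$ and $F$ be as above. In the chart $\pi(u,v,z)=(uz,vz,z)$ of the blowing-up, we have
\begin{equation*}
g\circ\pi=z^d\,G(u,v,z),
\end{equation*}
where $G$ is a polynomial with $G(u,v,0)=F(u,v)$. Put
\begin{equation*}
\tilde\mu(g):=\sum_{\mathbf{p}\in\Sing(C)}\mu_{(\mathbf{p},0)}(G).
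\end{equation*}

\begin{theorem}[cf.\ \cite{Melle}]\label{formula}
If the origin is an isolated critical point of $g$, then $\tilde\mu(g)$ is finite and
\begin{equation*}
\mu_{\mathbf{0}}(g)=(d-1)^3+\mutot(C)+\tilde\mu(g).
\end{equation*}
\end{theorem}

\begin{proof}
Consider the polar loci
\begin{equation*}
\Gamma:=\{g_x=g_y=0\}\quad\mbox{and}\quad\tilde\Gamma:=\{G_u=G_v=0\}.
\end{equation*}
The germ of $\Gamma$ at $\mathbf{0}$ is a curve, because it meets $\{g_z=0\}$ only at $\mathbf{0}$. The tangent direction of any of its branches satisfies $f_x=f_y=0$, so it does not lie in $\{z=0\}$, and the branch lifts to our chart. The locus $\tilde\Gamma$ meets $\{z=0\}$ exactly in the finitely many points $(\mathbf{p},0)$ for which $\mathbf{p}$ is a critical point of $F$. At these points it is therefore a curve with no branch inside $\{z=0\}$. Moreover,
\begin{equation*}
g_x\circ\pi=z^{d-1}G_u\quad\mbox{and}\quad g_y\circ\pi=z^{d-1}G_v,
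\end{equation*}
and $\pi$ is an isomorphism over $\{z\neq 0\}$. Thus $\pi$ identifies the branches of $\tilde\Gamma$ at the points $(\mathbf{p},0)$ with the branches of $\Gamma$ at $\mathbf{0}$, and it preserves the multiplicities $n_\gamma$.

Let $\gamma$ be such a branch, passing through $(\mathbf{p},0)$. Along $\gamma$ we have $\mathrm{d}g=g_z\,\mathrm{d}z$. Since $g$ and $z$ vanish at the base point, it follows that $\ord_\gamma g=\ord_\gamma g_z+\ord_\gamma z$, that is,
\begin{equation}\label{ord1}
\ord_\gamma g_z=(d-1)\ord_\gamma z+\ord_\gamma G.
\end{equation}
Along $\gamma$ we also have $\mathrm{d}G=G_z\,\mathrm{d}z$, and $G(\mathbf{p},0)=F(\mathbf{p})$ is zero precisely when $\mathbf{p}\in\Sing(C)$. In the same way, this gives
\begin{equation}\label{ord2}
\ord_\gamma G=
\begin{cases}
\ord_\gamma z+\ord_\gamma G_z & \mbox{if } \mathbf{p}\in\Sing(C),\\
0 & \mbox{otherwise.}
\end{cases}
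\end{equation}
By \eqref{branches}, summation over the branches through a fixed point $(\mathbf{p},0)$ yields
\begin{equation*}
\sum n_\gamma\ord_\gamma z=\mu_{\mathbf{p}}(F)
\quad\mbox{and}\quad
\sum n_\gamma\ord_\gamma G_z=\mu_{(\mathbf{p},0)}(G),
\end{equation*}
while the sum of $n_\gamma\ord_\gamma g_z$ over all branches is $\mu_{\mathbf{0}}(g)$. Hence \eqref{ord1} and \eqref{ord2} add up to
\begin{equation*}
\mu_{\mathbf{0}}(g)=(d-1)\sum_{\mathbf{p}\in\mathbb{C}^2}\mu_{\mathbf{p}}(F)
+\sum_{\mathbf{p}\in\Sing(C)}\big(\mu_{\mathbf{p}}(F)+\mu_{(\mathbf{p},0)}(G)\big).
\end{equation*}
All terms are finite because the left-hand side is, and \eqref{bezout} finishes the proof.
\end{proof}

As a special case we recover the Iomdin--L\^e formula for a homogeneous polynomial (see \cite{Iomdin,LM}).

\begin{corollary}\label{shift}
Let $f$ be a reduced form of degree $d\geq 2$, and let $\ell$ be a linear form with no zero on $\Sing(C)$. For every $m\geq 1$, the origin is an isolated critical point of $g:=f+\ell^{d+m}$, and
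\begin{equation*}
\mu_{\mathbf{0}}(g)=(d-1)^3+m\,\mutot(C).
\end{equation*}
\end{corollary}

\begin{proof}
At a critical point of $g$ close to $\mathbf{0}$ we have $g=0$, and Euler's identity gives $d\cdot f+(d+m)\ell^{d+m}=0$. So $f=\ell=0$ there, and the gradient of $f$ vanishes as well. By the assumption on $\ell$, the point is the origin.

Now choose coordinates in which $f$ is transversal. Then $G=F+z^m\ell(u,v,1)^{d+m}$. Near $(\mathbf{p},0)$, where $\mathbf{p}\in\Sing(C)$, we may replace the coordinate $z$ by $w:=z\,\ell(u,v,1)^{(d+m)/m}$, and $G$ becomes $F(u,v)+w^m$. Its Milnor number is $(m-1)\mu_{\mathbf{p}}(F)$. Thus $\tilde\mu(g)=(m-1)\mutot(C)$, and Theorem~\ref{formula} gives the result.
\end{proof}

\begin{example}
For $g=xy+z^{k+1}$ with $k\geq 2$, the curve $C$ has a single node and $G=uv+z^{k-1}$. Theorem~\ref{formula} reads $k=1+1+(k-2)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
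\section{On the tangent cones along a $\mu^*$-constant path}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mathfrak{M}$ be the maximal ideal of $\mathbb{C}\{x,y,z\}$, and let $g\in\mathfrak{M}$ have order $d\geq 2$ and an isolated critical point at $\mathbf{0}$. Its \emph{$\mu^*$-sequence} \cite{Teissier} is
\begin{equation*}
\mu^*_{\mathbf{0}}(g):=\big(\mu_{\mathbf{0}}(g),\ \mu^{(2)}_{\mathbf{0}}(g),\ d-1\big),
\end{equation*}
where $\mu^{(2)}_{\mathbf{0}}(g)$ is the Milnor number of the restriction of $g$ to a generic plane through $\mathbf{0}$. The \emph{$\mu^*$-constant stratum} of $g$ is the set of germs in $\mathfrak{M}$ with this same sequence. We call a path $s\mapsto g_s$ in $\mathfrak{M}$ \emph{continuous} if every Taylor coefficient of $g_s$ is continuous in $s$. Our results therefore hold for any topology on $\mathfrak{M}$ for which the truncation maps are continuous.

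\begin{lemma}\label{reduced}
The initial form $f$ of $g$ is reduced if and only if $\mu^{(2)}_{\mathbf{0}}(g)=(d-1)^2$.
\end{lemma}

\begin{proof}
Let $h$ and $\varphi$ be the restrictions of $g$ and $f$ to a generic plane, with generic linear coordinates $(x,y)$. Then $h_x$ and $h_y$ have order $d-1$, with initial forms $\varphi_x$ and $\varphi_y$. Their intersection number $\mu_{\mathbf{0}}(h)$ equals the product of their orders if and only if $\varphi_x$ and $\varphi_y$ have no common factor. This happens exactly when $\varphi$ has no multiple factor, that is, when $f$ is reduced.
\end{proof}

The next theorem is the heart of the argument.

\begin{theorem}\label{paths}
Let $\{g_s\}_{0\leq s\leq 1}$ be a continuous path in a $\mu^*$-constant stratum, and suppose that the initial form of $g_0$ is reduced of degree $d\geq 2$. Then the initial forms $f_s$ of the germs $g_s$ define reduced curves $C_s$ of degree $d$. Moreover, $\mutot(C_s)$ and the homeomorphism type of $(\mathbb{P}^2,C_s)$ do not depend on $s$.
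\end{theorem}

\begin{proof}
Every $g_s$ has order $d$, so $f_s$ is its homogeneous part of degree $d$ and varies continuously. By Lemma~\ref{reduced}, every $f_s$ is reduced.

Let $\mu$ be the common Milnor number, and fix $N>\max\{\mu,d\}$. Since $\mathfrak{M}^\mu\subseteq J(g_s)$, deleting the terms of degree greater than $N$ changes the partial derivatives of $g_s$ by elements of $\mathfrak{M}^N\subseteq\mathfrak{M}J(g_s)$. By Nakayama's lemma, $J(g_s)$ is unchanged. So, without altering $\mu$ or $f_s$, we may take the $g_s$ to be polynomials of degree at most $N$.

Fix $s_0$ and choose coordinates in which $f_{s_0}$ is transversal. For $s$ near $s_0$, the form $f_s$ is transversal too, and the associated polynomials $F_s$ and $G_s$ have bounded degree and vary continuously. By the compactness of $\mathbb{P}^2$, the set $\Sing(C_s)$ lies in any prescribed neighbourhood of $\Sing(C_{s_0})$ once $s$ is close enough to $s_0$. Applying \eqref{conservation} to $F_{s_0}$ at each $\mathbf{p}\in\Sing(C_{s_0})$, and to $G_{s_0}$ at each corresponding point $(\mathbf{p},0)$, we obtain
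\begin{equation*}
\mutot(C_s)\leq\mutot(C_{s_0})
\quad\mbox{and}\quad
\tilde\mu(g_s)\leq\tilde\mu(g_{s_0}).
\end{equation*}
On the other hand, Theorem~\ref{formula} gives
\begin{equation*}
\mutot(C_s)+\tilde\mu(g_s)=\mu-(d-1)^3=\mutot(C_{s_0})+\tilde\mu(g_{s_0}).
\end{equation*}
Both inequalities are therefore equalities. Thus $\mutot(C_s)$ is locally constant, hence constant on $[0,1]$, and Proposition~\ref{curves} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to $\mu^*$-Zariski pairs of surfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the situation of the introduction. The reduced forms $f_0$ and $f_1$ of degree $d$ define a Zariski pair $(C_0,C_1)$, the linear form $\ell$ has no zero on $\Sing(C_0)\cup\Sing(C_1)$, and
\begin{equation*}
g_j:=f_j+\ell^{d+m}\qquad (j=0,1;\ m\geq 1).
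\end{equation*}
Taking a coordinate for $\ell$, the following statement contains \cite[Theorem 5.1]{EO}.

\begin{theorem}\label{main}
The germs $g_0$ and $g_1$ have isolated singularities at the origin, and they form a $\mu^*$-Zariski pair of surfaces. In other words:
\begin{enumerate}
\item $\mu^*_{\mathbf{0}}(g_0)=\mu^*_{\mathbf{0}}(g_1)$;
\item $\zeta_{g_0,\mathbf{0}}(t)=\zeta_{g_1,\mathbf{0}}(t)$;
\item no continuous path in the $\mu^*$-constant stratum joins $g_0$ to $g_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two lines never form a Zariski pair, so $d\geq 2$. The homeomorphism between the regular neighbourhoods preserves the embedded topological type of the curve germ at each point, and hence its Milnor number. It thus induces a bijection $\Sing(C_0)\to\Sing(C_1)$ which respects topological types. In particular, $\mutot(C_0)=\mutot(C_1)$.

By Corollary~\ref{shift} and Lemma~\ref{reduced}, the singularity of $g_j$ is isolated and
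\begin{equation*}
\mu^*_{\mathbf{0}}(g_j)=\big((d-1)^3+m\,\mutot(C_j),\ (d-1)^2,\ d-1\big).
\end{equation*}
This proves (1).

For (2), take coordinates with $\ell=z$ and use the facts of \S\ref{sect-zeta}. At a point of the exceptional plane outside $C_j$, the function $g_j\circ\pi$ is $w_1^d$ in suitable local coordinates, and its zeta-function is $(1-t^d)^{-1}$. At a smooth point of $C_j$ it is $w_1^dw_2$, and its zeta-function is $1$. The singular points of $C_j$ lie in the chart $(u,v,z)$, where
\begin{equation*}
g_j\circ\pi=z^d\big(F_j(u,v)+z^m\big),\qquad F_j(u,v):=f_j(u,v,1).
\end{equation*}
Therefore (Z1) gives
\begin{equation*}
\zeta_{g_j,\mathbf{0}}(t)=(1-t^d)^{-\chi(\mathbb{P}^2\setminus C_j)}
\prod_{\mathbf{p}\in\Sing(C_j)}\zeta_{z^d(F_j+z^m),(\mathbf{p},0)}(t).
\end{equation*}
The first factor does not depend on $j$, because $\chi(\mathbb{P}^2\setminus C_j)=3-\chi(C_j)$ and the two curves are homeomorphic. If $\mathbf{p}_0\in\Sing(C_0)$ corresponds to $\mathbf{p}_1\in\Sing(C_1)$, then (Z3) provides a germ of homeomorphism $\phi\colon(\mathbb{C}^2,\mathbf{p}_0)\to(\mathbb{C}^2,\mathbf{p}_1)$ with $F_0=F_1\circ\phi$. Composition with $\phi\times\mathrm{id}$ turns $z^d(F_1+z^m)$ into $z^d(F_0+z^m)$. By (Z2), the remaining factors agree one by one, which proves (2).

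Finally, if a continuous path in the $\mu^*$-constant stratum joined $g_0$ to $g_1$, then $(\mathbb{P}^2,C_0)$ and $(\mathbb{P}^2,C_1)$ would be homeomorphic by Theorem~\ref{paths}. This is excluded for a Zariski pair, and (3) follows.
\end{proof}

\begin{remark}
The proof also covers the \emph{weak} Zariski pairs considered at the end of \cite{EO}. Assertions (1) and (2) require only a bijection $\Sing(C_0)\to\Sing(C_1)$ preserving embedded topological types, since the equality $\chi(C_0)=\chi(C_1)$ then follows from the standard formula $\chi(C_j)=3d-d^2+\mutot(C_j)$. Assertion (3) requires only that $(\mathbb{P}^2,C_0)$ and $(\mathbb{P}^2,C_1)$ are not homeomorphic.
\end{remark}

\end{document}
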